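\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tm}{\widetilde m}
\newcommand{\bq}{\overline q}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\step}[1]{\medskip\noindent$\triangleright$ \textbf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Global uniqueness and its failure in a quantitative genetics model with nonlinear integral operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

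\begin{document}

\begin{abstract}
We consider the stationary states of Fisher's infinitesimal model with a trait-dependent mortality rate. Calvez, Garnier and Patout constructed nearly Gaussian states when the segregational variance is small, and asked whether uniqueness holds for a convex mortality rate. We prove that, in any dimension and for small variance, a convex rate with a non-degenerate minimum has exactly one stationary state among all probability densities. The same holds for some degenerate or non-smooth minima, and for single wells on the line. Smallness of the variance cannot be dropped: in each dimension $d\geq3$ we build a smooth, strongly convex rate with two stationary states. We also extend the construction of nearly Gaussian states to saddle points and to rates of arbitrary growth, with uniqueness in a fixed weak neighborhood of the Dirac mass.
\end{abstract}

\maketitle

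\section{Introduction}

This article deals with the pairs $(\lambda,F)$, where $\lambda\in\R$ and $F$ is a probability density on $\R^d$, such that
\begin{equation}\label{PF}\tag{$PF_\e$}
\lambda F(z)+m(z)F(z)=\mathcal B_\e(F)(z),\qquad z\in\R^d .
\end{equation}
The right-hand side is the reproduction operator of the infinitesimal model \cite{Fisher,BEV},
\[
\mathcal B_\e(F)(z)=\frac1{\e^d\pi^{d/2}}\iint_{\R^{2d}}\exp\Big[-\frac1{\e^2}\Big|z-\frac{z_1+z_2}2\Big|^2\Big]F(z_1)F(z_2)\,dz_1dz_2 .
\]
Here $F$ is the distribution of a trait $z$ in a sexual population that grows at rate $\lambda$, and $m$ is the mortality rate. A newborn receives the average trait of two independent parents, plus a Gaussian deviation with covariance $(\e^2/2)\,\mathrm{Id}$. We write $N$ for the standard Gaussian density and $N_\e=\e^{-d}N(\cdot/\e)$. Every translate of $N_\e$ is a fixed point of $\mathcal B_\e$.

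Existence of solutions was studied in \cite{BCGL} by means of Schauder's theorem. The regime $\e\to0$ was analyzed by Calvez, Garnier and Patout \cite{CGP}. They assume that $m$ is $\mathcal C^3$, with global weighted bounds on its derivatives, and that $z_0$ is a non-degenerate local extremum with $m(z_0)<1+\inf m$. Their main theorem provides a solution proportional to $N_\e(z-z_0)e^{-U_\e(z)}$. It is unique among those for which $U_\e$ lies in a ball of a weighted $\mathcal C^3$ space, and $U_\e$ converges to $\gamma_0\cdot(z-z_0)+V_0(z)$, where
\begin{equation}\label{V0}
V_0(z_0+y)=\sum_{k\geq0}2^k\log\big(1+m(z_0+2^{-k}y)-m(z_0)\big),\qquad
\gamma_0=\tfrac12\big(D^2m(z_0)\big)^{-1}D\Delta m(z_0).
\end{equation}
Several wells of $m$ may thus carry several solutions. Uniqueness for convex $m$ is stated in \cite{CGP} as an open question.

The closest later work is by Hillairet and Mirrahimi \cite{HM}, in dimension one. When $m'''$ grows at most polynomially, they construct a solution near each such extremum, unique in a neighborhood of size $O(\e^2)$ in $L^2(N_\e^{-1})$, and they prove its stability at minima. At maxima they obtain its positivity only for even $m$. For a single well with $\min m=m(0)=0$, they prove uniqueness among the solutions that obey two a priori bounds, uniformly in $\e$: $\int mF<1-\delta$ and $\int e^{\delta'z^2/\e^2}F\leq A$. They leave unconditional uniqueness open. The evolution problem is treated in \cite{Patout,GHM} for well-prepared data, in \cite{Raoul} for weak selection on fecundity, and in \cite{FT} for $\e=0$. For non-overlapping generations, global methods are available when the survival probability is strongly log-concave \cite{CLP,CPS,KMP}. In \eqref{PF} the role of that probability is played by $1/(\lambda+m)$, which need not be log-concave when $m$ is convex.

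Our aim is to obtain uniqueness with no a priori information on the solution, and to show where it stops. Throughout, $m$ is continuous and bounded below.

\begin{definition}[Solutions]\label{def:sol}
A solution of \eqref{PF} is a pair $(\lambda,F)$ that satisfies the equation almost everywhere, where $F$ is a probability density with finite moments of all orders.
\end{definition}

The moment condition is automatic when $m(z)\to\infty$ as $|z|\to\infty$ (Lemma \ref{lem:moments}). Otherwise it rules out heavy tails, which can occur: for $m\equiv0$, the convolution of $N_\e$ with a Cauchy law is fixed by $\mathcal B_\e$.

\begin{definition}[Admissible points]\label{def:adm}
A point $z_0$ is admissible if $m(z_0)<1+\inf m$ and one of the following holds.
\begin{itemize}
\item[(A)] $m$ is $\mathcal C^2$ near $z_0$, $Dm(z_0)=0$, and $D^2m(z_0)$ is invertible. We then set $p=2$ and $q(y)=\frac12y\cdot D^2m(z_0)y$.
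\item[(B)] $m$ is convex near $z_0$ and $m(z_0+y)=m(z_0)+q(y)+o(|y|^p)$, where $q$ is positively homogeneous of degree $p\geq1$ and $q(y)>0$ for $y\neq0$.
\end{itemize}
\end{definition}

Case (A) includes saddle points. Case (B) includes $|z|^p$, and any convex function whose minimum is sharp, that is $m(z)\geq m(z_0)+c|z-z_0|$. In both cases $\bq=N*q$ has a single critical point $a_*$, and it is non-degenerate (see Section \ref{sec:local}). In case (A), $a_*=0$.

Our first result extends the main theorem of \cite{CGP}.

\begin{thm}[Existence, uniqueness and convergence]\label{thm:local}
Let $z_0$ be admissible. There are $\delta,\e_0>0$ with the following properties.
\begin{itemize}
\item[(i)] For $\e\leq\e_0$, problem \eqref{PF} has exactly one solution $(\lambda_\e,F_\e)$ such that $\int_{|z-z_0|\leq\delta}F_\e\geq1-\delta$.
\item[(ii)] Let $\mu_\e$ be the mean of $F_\e$. As $\e\to0$, $\e^dF_\e(\mu_\e+\e\,\cdot)\to N$ in $L^1(e^{|x|}dx)$, and
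\[
\lambda_\e=1-m(z_0)-\e^p\,\bq(a_*)+o(\e^p),\qquad \mu_\e=z_0+\e a_*+o(\e).
\]
\item[(iii)] If $p>1$, then, locally uniformly in $z\in\R^d$,
\[
F_\e(z)=N_\e(z-\mu_\e)\exp\big(-V_0(z)+o(1)\big).
\]
If (A) holds and $m$ is $\mathcal C^3$ near $z_0$, then $\mu_\e=z_0-\e^2\gamma_0+o(\e^2)$. Consequently
$F_\e(z)=N_\e(z-z_0)\exp\big(-\gamma_0\cdot(z-z_0)-V_0(z)+o(1)\big)$.
\end{itemize}
\end{thm}

No growth condition is imposed on $m$, and away from $z_0$ it is only continuous. The uniqueness class is independent of $\e$. It contains the solutions built in \cite{CGP}, so under their hypotheses the convergence of $DU_\e$ and $D^2U_\e$ proved there applies to $F_\e$; we do not reprove it. The theorem also settles the positivity question of \cite{HM} at maxima (Remark \ref{rem:HM}).

The main result removes all localization.

\begin{thm}[Global uniqueness]\label{thm:global}
Suppose that $m(z)>m(0)=0$ for all $z\neq0$, and that
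\begin{itemize}
\item[(a)] either $d\geq1$ and $m$ is convex,
\item[(b)] or $d=1$, $m$ is $\mathcal C^1$, $m\to\infty$ at infinity, and $m'(z)\neq0$ whenever $0<m(z)\leq1$.
\end{itemize}
Then any family of solutions converges weakly to the Dirac mass at $0$ as $\e\to0$. If $0$ is admissible, then for all small $\e$ there is exactly one pair $(\lambda,F)$, with $F\in L^1(\R^d)$, $F\geq0$ and $\int F=1$, that satisfies \eqref{PF}.
\end{thm}

Case (a) answers the question of \cite{CGP} for small $\e$, for every convex rate covered by their assumptions. Case (b) is the single-well setting of \cite{HM}, except that we also ask $m'\neq0$ where $m=1$. Both of their a priori bounds and their growth conditions are removed.

For general $\e$ the answer to the question of \cite{CGP} is negative.

\begin{thm}[Lack of uniqueness for a convex rate]\label{thm:counter}
Let $d\geq3$ and $\e>0$. There is $m\in\mathcal C^\infty(\R^d)$, with $c\,\mathrm{Id}\leq D^2m\leq C\,\mathrm{Id}$ for some $c,C>0$ and with bounded third derivatives, such that \eqref{PF} has at least two solutions.
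\end{thm}

After a translation and the addition of a constant, such a rate satisfies all the assumptions of \cite{CGP}. For non-convex rates, we can count the solutions whose mean mortality is not too large.

\begin{cor}[Number of solutions]\label{cor:count}
Let $m\in\mathcal C^2(\R^d)$ tend to infinity at infinity, and let $0<\theta<\frac12$. Suppose that the critical points of $m$ in $\{m\leq\inf m+\theta\}$ are non-degenerate, and that none has the value $\inf m+\theta$. For small $\e$, the solutions with $\int mF\leq\inf m+\theta$ are exactly those attached to these critical points by Theorem \ref{thm:local}.
\end{cor}

The threshold $\frac12$ already appears in the stability analysis of \cite{FT}. Two questions remain open. We do not know whether convexity implies uniqueness for all $\e$ when $d\leq2$. At convex minima that are not admissible, such as that of $z_1^2+z_2^4$, we prove concentration but not uniqueness.

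Several ingredients come from earlier work. The dyadic structure behind \eqref{V0}, and the separate treatment of the mean, are due to \cite{CGP}. The spectrum of the linearized operator is exploited in \cite{HM} through Hermite polynomials. The damping of high moments by reproduction is used in \cite{GHM,FT}, and summing moment inequalities is a classical device for the Boltzmann equation \cite{Bobylev}. Our main additions are three. We bound the distance of the population to a convex set, which allows $\lambda+m$ to degenerate on that set. We use $m$ itself as a test function in the convex case. Finally, the counterexample rests on the geometry of a thin cone.

In the next section we reduce \eqref{PF} to $d+1$ scalar equations. The plan of the article is given at the end of that section.

\section{Reformulation of the problem in finite dimension}\label{sec:reform}

\subsection{Identities satisfied by the solutions}
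Let $(\lambda,F)$ be a solution and set $W=\lambda+m$. Since $\mathcal B_\e(F)>0$, we have $W\geq0$. Let $X,X_1,X_2$ have density $F$, and let $\xi$ be a centered Gaussian vector with covariance $\frac12\mathrm{Id}$, all independent. The equation says that
\begin{equation}\label{weak}
\E\big[W(X)\varphi(X)\big]=\E\,\varphi(X'),\qquad X'=\frac{X_1+X_2}2+\e\xi,
\end{equation}
whenever $\varphi$ is nonnegative or has polynomial growth. We omit the argument $X$ when no confusion can arise. With $\mu=\E X$ and $\sigma^2=\E|X-\mu|^2$, we find
\begin{equation}\label{ids}
\E\,W=1,\qquad \E\big[W\,(X-\mu)\big]=0,\qquad \E\big[W\,|X-\mu|^2\big]=\frac{\sigma^2+d\e^2}2 .
\end{equation}

Given a center $\zeta\in\R^d$, put $f(x)=\e^dF(\zeta+\e x)$. When $W>0$, problem \eqref{PF} is equivalent to
\begin{equation}\label{Pf}
f=(1+u)B(f,f),\qquad \int f=1,\qquad\text{where}\quad u(x)=\frac1{\lambda+m(\zeta+\e x)}-1,
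\end{equation}
and $B$ is the symmetric bilinear operator
\[
B(f,h)(x)=\pi^{-d/2}\iint e^{-|x-(x_1+x_2)/2|^2}f(x_1)h(x_2)\,dx_1dx_2 .
\]

\subsection{Functional spaces and the linearized operator}

\begin{definition}[Functional spaces]
We denote by $\cE$ and $\cU$ the weighted $L^1$ spaces with norms
\[
\|f\|=\int|f|e^{|x|}dx,\qquad [u]=\int|u|e^{-|x|}dx .
\]
We set $\cE_0=\{h\in\cE:\int h=0\}$ and $\cE_1=\{h\in\cE_0:\int xh=0\}$. The projection onto $\cE_1$ is $\Pi h=h-(\int h)N-(\int xh)\cdot xN$.
\end{definition}

The inequality $e^{-|x-y|^2}\leq e^{1-2|x|+2|y|}$ shows that $B$ doubles the rate of decay:
\begin{equation}\label{gain}
|B(f,h)(x)|\leq Ce^{-2|x|}\|f\|\|h\|,\qquad\text{hence}\qquad \|uB(f,h)\|\leq C[u]\|f\|\|h\| .
\end{equation}
Note that $1\in\cU$. The linearized operator $\cL h=2B(N,h)$ preserves $\cE_0$ and $\cE_1$.

\begin{lem}[Iterates of $\cL$]\label{lem:L}
There is $C$ such that, for all $k\geq0$, $\|\cL^kh\|\leq C\|h\|$ on $\cE_0$ and $\|\cL^kh\|\leq C2^{-k}\|h\|$ on $\cE_1$. In particular, $\mathrm{Id}-\cL$ is invertible on $\cE_1$.
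\end{lem}

\begin{proof}
For $k\geq1$, an induction gives $\cL^kh(x)=2^k\int N_s(x-2^{-k}y)h(y)\,dy$ with $s^2=1-4^{-k}\in[\frac34,1]$. By Taylor's formula,
\[
\|N_s(\cdot-t)-N_s\|\leq C|t|e^{|t|},\qquad \|N_s(\cdot-t)-N_s+t\cdot DN_s\|\leq C|t|^2e^{|t|}.
\]
Take $t=2^{-k}y$. The subtracted terms integrate to zero against $h$, respectively on $\cE_0$ and on $\cE_1$. We conclude with $(|y|+|y|^2)e^{|y|/2}\leq Ce^{|y|}$.
\end{proof}

\subsection{Reformulation of the problem}
The following Lyapunov--Schmidt reduction is used both for uniqueness and for the counterexample.

\begin{prop}[Reduction]\label{prop:red}
There are a ball $\mathcal O$ around $(0,0)$ in $\cU\times\R^d$ and a ball around $N$ in $\cE$ such that, for $(u,b)\in\mathcal O$, the latter ball contains exactly one $f=f_{u,b}$ with
\[
\int f=1,\qquad\int xf=b,\qquad\Pi\big(f-(1+u)B(f,f)\big)=0 .
\]
The map $(u,b)\mapsto f_{u,b}$ is smooth and Lipschitz continuous. With $g_{u,b}=B(f_{u,b},f_{u,b})$, we have:
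\begin{itemize}
\item[(i)] $f_{0,b}=g_{0,b}=N(\cdot-b)$, and $g_{u\circ S,0}=g_{u,0}\circ S$ for every orthogonal map $S$.
\item[(ii)] $f_{u,b}$ solves \eqref{Pf} if and only if
\begin{equation}\label{reduced}
\int u\,g_{u,b}=0\qquad\text{and}\qquad\int x\,u\,g_{u,b}=0 .
\end{equation}
\item[(iii)] Let $\eta>0$. If \eqref{reduced} holds, $0\leq1+u\leq1/\eta$, and $(u,b)$ is small enough in terms of $\eta$, then $f_{u,b}\geq0$.
\end{itemize}
\end{prop}

\begin{proof}
Write $f=N+(b\cdot x)N+h$ with $h\in\cE_1$. By \eqref{gain}, $(h,u,b)\mapsto\Pi(f-(1+u)B(f,f))$ is a continuous polynomial map into $\cE_1$. It vanishes at the origin, where its derivative in $h$ is $\mathrm{Id}-\cL$. The implicit function theorem gives $f_{u,b}$, and (i) follows from uniqueness.

Set $f=f_{u,b}$ and $g=g_{u,b}$. The function $f-(1+u)g$ is in the kernel of $\Pi$, so it vanishes exactly when its mass and its first moment do. Since $f$ and $g$ have the same mass and first moment, this is (ii).

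For (iii), fix $R>0$. By \eqref{gain}, $g\to N$ uniformly as $(u,b)\to0$. So for small $(u,b)$ we have $f=(1+u)g\geq0$ on $\{|x|\leq R\}$. Everywhere, $g\geq-2B(f_+,f_-)$. Therefore
\[
\|f_-\|\leq\frac2\eta\int_{|x|>R}B(f_+,f_-)e^{|x|}dx\leq\frac C\eta\,\|f_+\|\,\|f_-\|\int_{|x|>R}e^{-|x|}dx .
\]
For $R$ large enough, this forces $f_-=0$.
\end{proof}

It remains to show that the solutions of interest fall within the range of this reduction, and to solve \eqref{reduced}. We proceed as follows.
\begin{itemize}[label=$\triangleright$]
\item Section \ref{sec:apriori} shows that weak concentration implies a Gaussian profile at scale $\e$.
\item Section \ref{sec:local} proves Theorem \ref{thm:local} and Corollary \ref{cor:count}.
\item Section \ref{sec:global} proves Theorem \ref{thm:global}.
\item Section \ref{sec:counter} contains the counterexample in higher dimensions.
\end{itemize}
Below, $c$ and $C$ are positive constants that may change from line to line. Along sequences they do not depend on the index, which we often omit.

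\section{A priori analysis of the solutions}\label{sec:apriori}

\subsection{Control of the tails}

\begin{lem}[Finiteness of the moments]\label{lem:moments}
If $m\to\infty$ at infinity, every probability density that satisfies \eqref{PF} has finite moments of all orders.
\end{lem}

\begin{proof}
The facts that $W\geq0$ and that \eqref{weak} holds for $\varphi\geq0$ require no moments. Let $k\geq1$ and $\varphi=\min(|z|,T)^k$. Then $\varphi(X')\leq3^{k-1}(\varphi(X_1)+\varphi(X_2)+|\e\xi|^k)$. Choose $\rho$ such that $W\geq3^k$ on $\{|z|\geq\rho\}$. We get $3^k(\E\varphi-\rho^k)\leq2\cdot3^{k-1}\E\varphi+3^{k-1}\E|\e\xi|^k$. This bounds $\E\varphi$ independently of $T$.
\end{proof}

The next estimate needs no information on $W$ inside the set $K$. This will matter in Section \ref{sec:global}.

\begin{lem}[Distance to a convex set]\label{lem:tail}
For $\eta>0$ there is $\delta_0=\delta_0(\eta,d)\in(0,1)$ with the following property. Let $(\lambda,F)$ be a solution, let $K$ be a nonempty closed convex set with $W\geq\eta$ outside $K$, and put $R=\dist(X,K)$. If $r\geq\e$ and $\mathbb P(R>r)\leq\delta_0$, then for all $k\geq1$,
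\[
\E R^k\leq k!\,(2r)^k,\qquad\E[WR^k]\leq\beta\,k!\,(2r)^k,\qquad\text{where }\beta=\E e^{|\xi|}.
\]
\end{lem}

\begin{proof}
Put $a_k=\E R^k/k!$ and $A_T=\max(2\e,a_1,a_2^{1/2},\dots,a_T^{1/T})$. By convexity,
$\dist(X',K)\leq\frac12\dist(X_1,K)+\frac12\dist(X_2,K)+\e|\xi|$. For $1\leq k\leq T$, \eqref{weak} then gives
\begin{equation}\label{rec}
\eta a_k\leq\frac{\E[WR^k]}{k!}\leq\sum_{i+j+l=k}2^{-i-j}a_ia_j\,\e^l\,\frac{\E|\xi|^l}{l!}\leq(k+1)2^{-k}\beta A_T^k .
\end{equation}
Fix $k_0\geq1$ such that $(k+1)2^{-k}\beta<\eta$ for $k>k_0$. The maximum that defines $A_T$ is then not attained at any $k>k_0$. So $A_T=A_{k_0}=:A$ for $T\geq k_0$, and $a_k\leq A^k$ for every $k$.

Take $\delta_0=(4k_0)^{-2k_0}$. By the Minkowski and Cauchy--Schwarz inequalities,
\[
(\E R^{k_0})^{1/k_0}\leq r+\big(\delta_0\,\E R^{2k_0}\big)^{1/(2k_0)}\leq r+\frac{2k_0A}{4k_0}=r+\frac A2 .
\]
On the other hand, $A\leq\max\big(2\e,(\E R^{k_0})^{1/k_0}\big)$. Hence $A\leq2r$. The second bound follows from \eqref{rec}.
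\end{proof}

\subsection{Emergence of the Gaussian profile}

\begin{prop}[From weak concentration to the scale $\e$]\label{prop:gauss}
Consider a sequence of solutions with $\e\to0$ such that $F$ converges weakly to the Dirac mass at a point $w$. Put $r=\e+\E|X-\mu|$ and $f(x)=\e^dF(\mu+\e x)$.
\begin{itemize}
\item[(i)] We have $\lambda\to1-m(w)$.
\item[(ii)] If $r\to0$ and $\sigma\leq Cr$, then $\mu\to w$, $r\leq C\e$, and $f\to N$ weakly.
\item[(iii)] If $m(w)<1+\inf m$, then the assumptions of (ii) hold and $f\to N$ in $\cE$. Moreover, for every bounded measurable $\tm$ that coincides with $m$ near $w$,
\begin{equation}\label{balance}
\lambda+\int\tm(\mu+\e x)f(x)\,dx=1+O(e^{-c/\e}),\qquad\int x\,\tm(\mu+\e x)f(x)\,dx=O(e^{-c/\e}).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
For (i), use \eqref{weak} with a continuous, compactly supported $\varphi$ such that $\varphi(w)=1$. Both $X$ and $X'$ tend to $w$ in probability.

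\step{Proof of (ii).} Clearly $\mu\to w$. The variables $(X-\mu)/r$ are bounded in $L^2$. Along a subsequence they converge in law to some $Y$, and $\e/r\to s\in[0,1]$. The limit $Y$ is centered, has finite variance, and satisfies $\E|Y|=1-s$.

By (i), $W(\mu+r\,\cdot)\to1$ locally uniformly. Passing to the limit in \eqref{weak} with compactly supported test functions, we see that $Y$ has the law of $\frac12(Y_1+Y_2)+s\xi$, where $Y_1,Y_2$ are independent copies of $Y$. After $k$ iterations, $Y$ has the law of an average of $2^k$ independent copies plus an independent centered Gaussian vector with covariance $(1-2^{-k})s^2\,\mathrm{Id}$. Hence $Y$ is Gaussian with covariance $s^2\,\mathrm{Id}$. The value $s=0$ is incompatible with $\E|Y|=1-s$. So $s>0$ and $(X-\mu)/\e$ converges in law to $N$. As this applies to every subsequence, (ii) follows.

\step{Proof of (iii).} By (i), there is $\eta>0$ such that eventually $W\geq\eta$ on $\R^d$. Lemma \ref{lem:tail} with $K=\{w\}$ and an arbitrarily small fixed radius shows that $\E|X-w|\to0$. Hence $r\to0$. By Markov's inequality, the lemma also applies with $K=\{\mu\}$ and radius $r/\delta_0$. This gives $\sigma\leq Cr$, so $r\leq C\e$ by (ii). Summing the moment bounds, we get $\int e^{\theta|x|}f\leq2$ for some fixed $\theta>0$.

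For every $\theta>0$, \eqref{weak} implies
\[
\eta\int e^{2\theta|x|}f\leq\E e^{2\theta|\xi|}\Big(\int e^{\theta|x|}f\Big)^2 .
\]
After finitely many doublings of $\theta$ we reach $\|f\|\leq C$. Then \eqref{gain} yields
\begin{equation}\label{ptw}
\eta f\leq B(f,f)\leq Ce^{-2|x|}.
\end{equation}
The weak convergence of $f$ implies that $B(f,f)\to N$ pointwise. So $f=B(f,f)/W(\mu+\e\,\cdot)$ tends to $N$ in $\cE$, by dominated convergence.

Finally, by \eqref{ids}, the identities \eqref{balance} are exact when $\tm$ is replaced by $m$. The two functions differ only where $|x|\geq c/\e$. There we use $|m(\mu+\e x)|f\leq|\lambda|f+B(f,f)$ and \eqref{ptw}.
\end{proof}

\section{Existence of a unique concentrated solution, and convergence as $\e\to0$}\label{sec:local}

We normalize $z_0=0$ and $m(0)=0$, and we fix $\eta>0$ with $1+m\geq2\eta$. Let $\tm$ be the product of $m$ with a smooth cut-off function that equals $1$ near $0$ and has small support. Then $\tm$ is Lipschitz continuous, and
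\begin{equation}\label{tm}
|D\tm(y)|\leq C|y|^{p-1}\ \text{ a.e.},\qquad\e^{-p}\tm(\e\,\cdot)\to q\ \text{ locally uniformly}.
\end{equation}
In case (B), the gradient bound follows from convexity and $0\leq m\leq C|y|^p$ near $0$. Moreover, there is $c>0$ such that each small $y\neq0$ admits a unit vector $e(y)$ with
\begin{equation}\label{push}
e(y)\cdot D\tm(y')\geq c|y|^{p-1}\qquad\text{for a.e. $y'$ such that }|y'-y|\leq c|y| .
\end{equation}
In case (A), take $e(y)$ in the direction of $D^2m(0)y$. In case (B), take $e(y)=y/|y|$, and combine \eqref{tm} with $y'\cdot Dm(y')\geq m(y')\geq\frac12q(y')$.

We also check the claim made on $\bq$. In case (A), $\bq-q$ is constant. In case (B), $q$ is convex as a limit of convex functions, and $\bq\geq q$ is coercive. If $\partial_v^2\bq=N*\partial_v^2q$ vanished at some point for some $v\neq0$, the nonnegative measure $\partial_v^2q$ would be zero. Then $q$ would be affine on $\R v$, although $q(\pm v)>q(0)$. So $D^2\bq$ is positive definite everywhere.

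\subsection{Solving problem \eqref{PF} -- Theorem \ref{thm:local}(i) and (ii)}\label{sec:solve}
$ $

\step{Step 1: the reduced equations.} Take $\zeta=\e a_*$ and $\lambda=1+\e^pl$, with $|l-l_*|\leq1$ and $l_*=-\bq(a_*)$. For small $\e$ we have $W\geq\eta$. The function $u$ in \eqref{Pf} equals $-\e^pv_{\e,l}$, where
\[
v_{\e,l}(x)=\frac{l+\e^{-p}m(\zeta+\e x)}{W(\zeta+\e x)},\qquad\partial_lv_{\e,l}(x)=\frac1{W(\zeta+\e x)^2}.
\]
We have
\begin{equation}\label{ubound}
|v_{\e,l}(x)|\leq C(1+|x|)^p .
\end{equation}
For $|x|\leq c/\e$ this follows from \eqref{tm}. For $|x|>c/\e$ it follows from $|u|\leq1+1/\eta$. By dominated convergence, $v_{\e,l}\to l+q(a_*+\cdot)$ and $\partial_lv_{\e,l}\to1$ in $\cU$, uniformly in $l$.

The equations \eqref{reduced} read $\Psi_\e(l,b)=0$, where
\[
\Psi_\e(l,b)=\int(1,x)\,v_{\e,l}(x)\,g_{-\e^pv_{\e,l},\,b}(x)\,dx\in\R\times\R^d .
\]
By \eqref{gain} and Proposition \ref{prop:red}, $\Psi_\e$ converges in $\mathcal C^1$, on a neighborhood of $(l_*,0)$, to
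\begin{align*}
\Psi_0(l,b)&=\int(1,x)\big(l+q(a_*+x)\big)N(x-b)\,dx\\
&=\Big(l+\bq(a_*+b),\ \big(l+\bq(a_*+b)\big)b+D\bq(a_*+b)\Big).
\end{align*}
This map vanishes at $(l_*,0)$, with invertible Jacobian $A=\mathrm{diag}(1,D^2\bq(a_*))$. So on a small fixed closed ball around $(l_*,0)$, the map $\mathrm{Id}-A^{-1}\Psi_\e$ is a contraction of the ball into itself for all small $\e$. Thus $\Psi_\e$ has exactly one zero $(l_\e,b_\e)$ in that ball, and $(l_\e,b_\e)\to(l_*,0)$.

The corresponding $f_{u,b}$ solves \eqref{Pf}, is nonnegative by Proposition \ref{prop:red}(iii), and tends to $N$ in $\cE$. We obtain a solution $(\lambda_\e,F_\e)$ with mean $\e(a_*+b_\e)$, and it satisfies Theorem \ref{thm:local}(ii).

\step{Step 2: location of a concentrated solution.} Consider any sequence of solutions, with $\e\to0$, that converges weakly to the Dirac mass at $0$. We show that it eventually coincides with $(\lambda_\e,F_\e)$. Proposition \ref{prop:gauss}(iii) applies. Let $f$ be as defined there, and let $a=\mu/\e$.

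Suppose that $|a|\to\infty$ along a subsequence, and set
\[
Q(x)=\frac{\tm(\mu+\e x)-\tm(\mu)}{\e|\mu|^{p-1}} .
\]
Then $Q(0)=0$ and $|DQ|\leq C(1+|x|)^{p-1}$ by \eqref{tm}. Since $\int xf=0$ and $|\mu|\geq\e$, \eqref{balance} gives $\int xQf\to0$. As $f\to N$ in $\cE$, we deduce that $\int DQ\,N=\int xQN\to0$. But \eqref{push} shows that $e(\mu)\cdot DQ\geq c$ on $\{|x|\leq c|a|\}$, which is a contradiction.

So $a$ is bounded. Divide the second identity of \eqref{balance} by $\e^p$. By \eqref{tm}, any limit point $a_\infty$ satisfies
\[
D\bq(a_\infty)=\int x\,q(a_\infty+x)N(x)\,dx=0 .
\]
Hence $a\to a_*$. The first identity then gives $l:=\e^{-p}(\lambda-1)\to l_*$. With the center $\zeta=\e a_*$, the rescaled density is $f(\cdot-b)$, where $b=a-a_*\to0$, and it tends to $N$ in $\cE$. By Proposition \ref{prop:red} it is eventually equal to $f_{u,b}$, and $\Psi_\e(l,b)=0$. Step 1 gives $(l,b)=(l_\e,b_\e)$.

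\step{Step 3: conclusion.} There is $\delta>0$ such that, for $\e\leq\delta$, no solution other than $(\lambda_\e,F_\e)$ has mass at least $1-\delta$ in $\{|z|\leq\delta\}$. Otherwise the choices $\delta=1/n$ would produce a sequence contradicting Step 2. Since $F_\e$ has this property for small $\e$, (i) is proved.\qed

\begin{remark}\label{rem:HM}
The uniqueness in Step 1 holds among signed functions. The solution constructed in \cite{HM} converges to $N$ in $L^2(N^{-1})\subset\cE$ after rescaling. Its eigenvalue $1-\int mF$ equals $1+\e^2l_*+o(\e^2)$, because $m$ has polynomial growth there. It is therefore equal to $F_\e$ for small $\e$, and it is positive whether or not $m$ is even.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:count}]
The critical points in question are admissible and finite in number. The attached solutions satisfy $\int mF_\e=1-\lambda_\e\to m(z_0)<\inf m+\theta$.

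Conversely, take a sequence of solutions with $\e\to0$ and $\int mF\leq\inf m+\theta$. Then $W\geq1-\theta$, so \eqref{ids} gives $(1-2\theta)\sigma^2\leq d\e^2$. The sequence is tight because $m$ is coercive. A subsequence therefore concentrates at a point $w$, and $m(w)\leq\inf m+\theta$ by Proposition \ref{prop:gauss}(i). Take $\tm\in\mathcal C^1_c$ in \eqref{balance}, subtract $\tm(\mu)\int xf=0$, and divide by $\e$. In the limit we get $Dm(w)=0$. Theorem \ref{thm:local}(i) at $w$ concludes the proof.
\end{proof}

\subsection{Convergence of the corrector -- Theorem \ref{thm:local}(iii)}
We now center at $\mu=\mu_\e=O(\e)$. We write $f(x)=\e^dF_\e(\mu+\e x)$ and $W_\e(x)=\lambda_\e+m(\mu+\e x)\geq\eta$, and we identify $f$ with the positive continuous function $B(f,f)/W_\e$.

As in \eqref{ubound}, $u=1/W_\e-1$ satisfies $|u|\leq C\e^p(1+|x|)^p$. Since $f=f_{u,0}$, we have $\|f-N\|\leq C\e^p$. Writing $f-N=(1+u)(B(f,f)-N)+uN$ and using \eqref{gain}, we obtain
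\begin{equation}\label{close}
|f(x)-N(x)|\leq C\e^pe^{-2|x|}.
\end{equation}
The task is to carry this information out to distances of order $1/\e$. For $t\in\R^d$, set
\[
\phi_t(x)=f(t+x)\,e^{t\cdot x+|t|^2/2}.
\]
If $f$ were $N$, then $\phi_t$ would be $N$. The substitution $x_i=t/2+y_i$ in $B(f,f)(t+x)$ gives the exact recursion
\begin{equation}\label{tilt}
W_\e(t+x)\,\phi_t(x)=B(\phi_{t/2},\phi_{t/2})(x).
\end{equation}

Let $z$ range over a fixed ball; all the estimates below are uniform in $z$. Put $t_k=2^{-k}(z-\mu)/\e$. Choose an integer $J$, independent of $z$, with $c/\e\leq2^J\leq C/\e$ and $|t_J|\leq\frac12$. By \eqref{close}, $\|\phi_{t_J}-N\|\leq C\e^p$. By \eqref{tilt}, every $\phi_{t_k}$ with $k\leq J$ is in $\cE$. Write
\[
\phi_{t_k}=Z_k(N+h_k),\qquad Z_k>0,\quad h_k\in\cE_0 .
\]
Then $|\log Z_J|+\|h_J\|\leq C\e^p$.

\step{Step 1: size of the perturbations.} For $k<J$, define
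\[
v_k(x)=\frac{W_\e(t_k)}{W_\e(t_k+x)}-1,\qquad\nu_k=[v_k]+\big|\log W_\e(t_k)-\log\big(1+m(2^{-k}z)\big)\big| .
\]
The point $\mu+\e t_k$ is at distance $O(\e)$ from $2^{-k}z$, and $\e\leq C2^{-k}$. The functions $v_k$ are uniformly bounded. For each fixed $k$, the continuity of $m$ gives $\nu_k\to0$.

For $k$ at least some fixed $k_0$, the points involved are close to $0$. Then \eqref{tm} gives $|v_k(x)|\leq C\e2^{-k(p-1)}(1+|x|)^p$ for $|x|\leq c/\e$, and the remaining $x$ contribute $O(e^{-c/\e})$ to $[v_k]$. Using also $|\lambda_\e-1|\leq C\e^p$, we get $\nu_k\leq C\e2^{-k(p-1)}$ for $k_0\leq k<J$. Since $p>1$,
\begin{equation}\label{nu}
\sum_{k_0\leq k<J}\nu_k\leq C\e,\qquad\sum_{k<J}2^k\nu_k\leq o(1)+CJ\max(\e,\e^{p-1})\longrightarrow0 .
\end{equation}

\step{Step 2: the profiles stay close to $N$.} Equation \eqref{tilt} reads
\[
Z_k(N+h_k)=\frac{Z_{k+1}^2}{W_\e(t_k)}\,(1+v_k)\big(N+\cL h_{k+1}+B(h_{k+1},h_{k+1})\big).
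\]
Suppose that $\|h_{k+1}\|\leq1$. Integrating and using \eqref{gain}, we obtain
\begin{equation}\label{Zh}
\log Z_k=2\log Z_{k+1}-\log W_\e(t_k)+O(\nu_k),\qquad h_k=\cL h_{k+1}+B(h_{k+1},h_{k+1})+\rho_k,
\end{equation}
with $\rho_k\in\cE_0$ and $\|\rho_k\|\leq C\nu_k$. By Lemma \ref{lem:L}, $|h|_*=\sup_{j\geq0}\|\cL^jh\|$ is an equivalent norm on $\cE_0$, and $|\cL h|_*\leq|h|_*$. Thus
\[
|h_k|_*\leq|h_{k+1}|_*+C|h_{k+1}|_*^2+C\nu_k .
\]
Fix $C_1$ such that $|h_J|_*+C\sum_{k_0\leq k<J}\nu_k\leq C_1\e$. For small $\e$, a descending induction gives $|h_k|_*\leq C_1\e+CJ(2C_1\e)^2\leq2C_1\e$ for $k_0\leq k\leq J$. The $k_0$ remaining steps add $o(1)$. Hence $\max_k\|h_k\|\to0$, and \eqref{Zh} holds for all $k<J$.

\step{Step 3: summation.} Evaluate \eqref{tilt} at $t=t_0$ and $x=0$. By \eqref{gain},
\[
\frac{F_\e(z)}{N_\e(z-\mu)}=\frac{\phi_{t_0}(0)}{N(0)}=\frac{Z_1^2}{W_\e(t_0)}\big(1+o(1)\big).
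\]
Iterating \eqref{Zh} and using \eqref{nu}, we see that the logarithm of this ratio is
\[
2^J\log Z_J-\sum_{k<J}2^k\log\big(1+m(2^{-k}z)\big)+o(1).
\]
The first term is $O(\e^{p-1})$, and so is the tail $k\geq J$ of the series \eqref{V0}. This proves the first assertion of (iii).

\step{Step 4: the linear part.} Suppose that (A) holds and that $\tm\in\mathcal C^3_c$. We have $\mu=o(\e)$ and $|\tm(\mu+\e x)|\leq C\e^2(1+|x|)^2$. By \eqref{close}, replacing $f$ by $N$ in the second identity of \eqref{balance} costs $O(\e^4)$. Integrating by parts and expanding $D\tm$ at $0$, we get
\[
O(\e^3)=\int D\tm(\mu+\e x)N(x)\,dx=D^2m(0)\mu+\frac{\e^2}2D\Delta m(0)+o(\e^2).
\]
Hence $\mu=-\e^2\gamma_0+o(\e^2)$, and $N_\e(z-\mu)=N_\e(z)\exp(-\gamma_0\cdot z+o(1))$.\qed

\section{Global uniqueness}\label{sec:global}

In this section we prove Theorem \ref{thm:global}. In both cases $m$ is coercive, so Lemma \ref{lem:moments} applies to every integrable solution. Since $W\geq0$ and $m(0)=0$, we have $\lambda\geq0$ and $\E\,m=1-\lambda\leq1$.

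The difficulty is that $\lambda$ might tend to $0$. Individuals near the optimum would then accumulate, and $W$ would have no positive lower bound. We first prove concentration at some point, and then identify that point.

\subsection{Concentration at some point}

\begin{lem}[Vanishing variance]\label{lem:var}
Under (a) or (b), every sequence of solutions with $\e\to0$ has a subsequence along which $\sigma\to0$ and $\mu$ converges.
\end{lem}

\begin{proof}
$ $

\step{Case (a).} We have $m\geq c(|z|-1)$ and
$\E[m|X|^k]\leq\E[W|X|^k]=\E|X'|^k\leq C_k(1+\E|X|^k)$.
By induction, each moment is bounded along the sequence. After extraction, $\lambda\to\lambda_*\in[0,1]$, and $X$ converges in law and in all moments to some $Y$. Testing \eqref{weak} against compactly supported functions, we find that the measure $(\lambda_*+m)\,\mathrm{law}(Y)$ is the law of $\frac12(Y_1+Y_2)$, where $Y_1,Y_2$ are independent copies of $Y$.

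The total mass gives $\E\,m(Y)=1-\lambda_*$. Integrating $m$ and using its convexity, we get
\[
\lambda_*\E\,m(Y)+\E\,m(Y)^2=\E\,m\Big(\frac{Y_1+Y_2}2\Big)\leq\E\,m(Y).
\]
That is, $\E[m(Y)^2]\leq(\E\,m(Y))^2$. So $\lambda_*+m(Y)=1$ almost surely, and $Y$ has the same law as $\frac12(Y_1+Y_2)$. Its variance is finite and equal to half of itself, hence it is zero.

\step{Case (b).} Each connected component of $\{m\leq1\}$ is compact and contains a critical point, which must be $0$. So this set is an interval, on which $zm'(z)>0$ for $z\neq0$. It follows that $\{W\leq1\}=\{m\leq1-\lambda\}$ is an interval $[\alpha_1,\alpha_2]$.

We use the classical two-crossing comparison \cite{KN}. The product $(W-1)(z-\alpha_1)(z-\alpha_2)$ is nonnegative. By \eqref{ids}, $(W-1)F$ annihilates affine functions. Therefore
\[
0\leq\E\big[(W-1)(X-\alpha_1)(X-\alpha_2)\big]=\E\big[(W-1)(X-\mu)^2\big]=\frac{\e^2-\sigma^2}2 .
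\]
So $\sigma\leq\e$. Since $\E\,m\leq1$ and $m$ is coercive, $\mu$ is bounded.
\end{proof}

\subsection{Identification of the point}

\begin{prop}[Concentration at the minimum]\label{prop:zero}
Under (a) or (b), if $\e\to0$, $\sigma\to0$ and $\mu\to w$ along a sequence of solutions, then $w=0$.
\end{prop}

\begin{proof}
Suppose that $w\neq0$. By Proposition \ref{prop:gauss}(i), $0<m(w)\leq1$. Choose $\tau\in(0,|w|/4]$ such that $m\leq m(w)/2$ on $\overline B_\tau=\{|z|\leq\tau\}$. Let $K$ be the convex hull of $\overline B_\tau\cup\{\mu\}$, and set
\[
\ell(z)=w\cdot(z-\mu),\qquad\psi(z)=m(z)-m(\mu),\qquad R(z)=\dist(z,K).
\]
The first two identities in \eqref{ids} give
\begin{equation}\label{zero}
\E[\ell\psi]=0 .
\end{equation}
We will contradict this by showing that selection pushes the mean towards $0$.

\step{Step 1: the population is close to $K$.} Outside $K$ we have $W\geq\inf_{|z|\geq\tau}m>0$. Put $r=\e+\E|X-\mu|$, so that $r\to0$. Since $R\leq|X-\mu|$, Markov's inequality allows us to apply Lemma \ref{lem:tail} with radius $r/\delta_0$. Hence
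\begin{equation}\label{R}
\E[(1+W)R^2]\leq Cr^2,\qquad\E[(1+W)R^4]\leq Cr^4 .
\end{equation}

\step{Step 2: a pointwise inequality.} Far enough along the sequence,
\begin{equation}\label{cone}
\ell(k)\leq-c|k-\mu|\ \text{ and }\ \psi(k)\leq-c|k-\mu|\ \text{ for }k\in K,\qquad w\cdot Dm\geq c\ \text{ a.e. near }w .
\end{equation}
To see this, write $k=\mu+t(y-\mu)$ with $y\in\overline B_\tau$ and $t\in[0,1]$. Then $|k-\mu|\leq2|w|t$ and $\ell(k)\leq-t|w|^2/2$.

In case (a), convexity gives $\psi(k)\leq t(m(y)-m(\mu))\leq-t\,m(w)/4$. It also gives $w\cdot Dm(z)\geq m(z)-|Dm(z)||z-w|$, which is bounded below near $w$ by a positive constant.

In case (b), say $w>0$, so that $K=[-\tau,\mu]$. We have $m'\geq c$ near $w$, $m$ is increasing on $[0,w]$, and $m\leq m(w)/2$ on $[-\tau,0]$. These three facts give \eqref{cone}.

We deduce that, for all $z\in\R^d$,
\begin{equation}\label{key}
\ell(z)\psi(z)\geq c|z-\mu|^2-C\big(1+W(z)\big)R(z)^2 .
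\end{equation}
If $R(z)\leq1$, let $k$ be the projection of $z$ onto $K$ and let $s=|k-\mu|$. The functions $\ell$ and $\psi$ vanish at $\mu$ and are uniformly Lipschitz on the $1$-neighborhood of $K$. So $\ell(z)\psi(z)\geq c^2s^2-CsR-CR^2$, while $|z-\mu|\leq s+R$. Young's inequality gives \eqref{key}. If $R(z)>1$, it suffices to note that $|z-\mu|\leq CR$ and $|\psi|\leq W+C$.

\step{Step 3: the contradiction.} Taking expectations in \eqref{key} and using \eqref{zero} and \eqref{R}, we get $\sigma\leq Cr$. By Proposition \ref{prop:gauss}(ii), $r\leq C\e$ and $(X-\mu)/\e$ converges in law to $N$. After extraction, $\psi(\mu+\e\,\cdot)/\e$ converges locally uniformly to a globally Lipschitz function $Q$. By \eqref{cone}, $w\cdot DQ\geq c$ almost everywhere.

For $A>0$, let $\chi_A$ be continuous and compactly supported, with values in $[0,1]$, and equal to $1$ on $\{|x|\leq A\}$. We use \eqref{zero} and \eqref{key}, and then the Cauchy--Schwarz and Chebyshev inequalities for the measure $(1+W)F$:
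\begin{align*}
\frac1{\e^2}\E\Big[\chi_A\Big(\frac{X-\mu}\e\Big)\ell\psi\Big]
&\leq\frac C{\e^2}\E\big[(1+W)R^2\mathbf 1_{|X-\mu|>A\e}\big]\\
&\leq\frac C{A\e^3}\Big(\E\big[(1+W)R^4\big]\;\E\big[(1+W)|X-\mu|^2\big]\Big)^{1/2}\leq\frac CA .
\end{align*}
The last bound follows from \eqref{R} and \eqref{ids}. We pass to the limit along the sequence, and then let $A\to\infty$. This gives $\int(w\cdot x)QN\leq0$. But this integral equals $\int(w\cdot DQ)N\geq c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Lemma \ref{lem:var} and Proposition \ref{prop:zero}, every sequence of solutions with $\e\to0$ has a subsequence that converges to the Dirac mass at $0$. This is the first assertion. In particular, for any $\delta>0$ and all small $\e$, every solution has mass at least $1-\delta$ in $\{|z|\leq\delta\}$. If $0$ is admissible, Theorem \ref{thm:local}(i) gives existence and uniqueness.
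\end{proof}

\section{Lack of uniqueness in higher dimensions}\label{sec:counter}

We prove Theorem \ref{thm:counter}. Replacing $m$ by $m(\cdot/\e)$, we may assume that $\e=1$.

\subsection{The mortality rate, and some heuristics}
For a small $\omega>0$, let
\[
M(z)=\omega^{-1}\big(|z|-z_1\big)+\omega^3|z|,
\]
where $z_1$ now denotes the first coordinate of $z$. This function is convex and $(3/\omega)$-Lipschitz. Let $0<\kappa\leq\omega^8$, and let $\chi_\kappa$ be a smooth radial probability density supported in $\{|z|\leq\kappa\}$. We define
\[
m=\chi_\kappa*(M-\omega^4)_++\kappa|z|^2 .
\]
This rate is smooth and strongly convex, with bounded second and third derivatives. By Jensen's inequality and the Lipschitz bound,
\begin{equation}\label{mM}
(M-\omega^4)_+\leq m\leq(M-\omega^4)_++3\kappa/\omega+\kappa|z|^2 .
\end{equation}

The idea is the following. Mortality is low only in a thin region around the positive $z_1$-axis, which narrows like a cone towards the origin. At distance of order $\omega^{-2}$ this region is wide enough to hold a Gaussian population. That population cannot drift towards the origin, because the region narrows. A second population can sit at the tip, where individuals are almost immortal. When $d\geq3$, so few of their offspring land in the favorable region that they cannot pull the population away. This state resembles condensation in Kingman's model \cite{Kingman}. We now construct both states.

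\subsection{A solution at the tip}
We apply Schauder's theorem, as in \cite{BCGL}, on the nonempty closed convex subset of $L^1(\R^d)$
\[
\mathcal K=\Big\{F\geq0:\ \int F=1,\ \|F\|\leq2\Big\}.
\]
Let $F\in\mathcal K$ and $G=B(F,F)$. Then $G\leq Ce^{-2|z|}$ by \eqref{gain}, and $|DG|\leq C$. So these functions $G$ form a relatively compact subset of $L^1$. Also $G\geq c$ on the unit ball, because $F$ has mass at least $\frac12$ in $\{|z|\leq2\}$. The constants depend only on $d$.

The set $S=\{M\leq\omega^4\}$ has positive measure and lies in $\{|z|\leq\omega\}$. On $S$, \eqref{mM} gives $\kappa+m\leq5\kappa/\omega$. If $\kappa$ is small enough in terms of $\omega$, it follows that
\[
\int\frac G{\kappa+m}\geq\frac{c|S|\omega}{5\kappa}>1\geq\int\frac G{1+m}.
\]
So there is a unique $\lambda(F)\in[\kappa,1]$ such that $\mathcal TF=G/(\lambda(F)+m)$ has mass one. By uniqueness and compactness, $\lambda(F)$ depends continuously on $F$. Hence $\mathcal T:\mathcal K\to L^1$ is continuous, with relatively compact range.

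The set $\{M\leq2\omega^4\}$ lies in $\{|z|\leq2\omega\}$, and $m\geq M/2$ outside it. In polar coordinates, using $\sin^{d-2}\vartheta\leq\sin\vartheta$ for $d\geq3$, we obtain
\begin{align*}
\|\mathcal TF\|\leq e^{2\omega}+C\int\frac{e^{-|z|}}{M(z)}\,dz
&\leq e^{2\omega}+C\int_0^\pi\frac{\sin\vartheta\,d\vartheta}{\omega^{-1}(1-\cos\vartheta)+\omega^3}\\
&=e^{2\omega}+C\omega\log(1+2\omega^{-4}).
\end{align*}
This is at most $2$ when $\omega$ is small. Thus $\mathcal T$ maps $\mathcal K$ into itself and has a fixed point. It is a solution of \eqref{PF}, and by Jensen's inequality its mean satisfies $|\mu|\leq\log2$.

\subsection{A solution far from the tip}
We use Proposition \ref{prop:red} with $b=0$ and
\[
\zeta=(s\omega^{-2},0,\dots,0),\qquad\lambda=1+\omega l,\qquad(l,s)\in\mathcal R=[-3d,0]\times[\tfrac12,d].
\]
Write $x=(x_1,y)$ with $y\in\R^{d-1}$, and $\check x=(-x_1,y)$. For a function $v$, let $v^o(x)=\frac12(v(x)-v(\check x))$ and $v^e=v-v^o$. Set $m_s(x)=m(\zeta+x)$. All the limits below are taken as $\omega\to0$, and are uniform in $(l,s)\in\mathcal R$ and $\kappa\leq\omega^8$.

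\begin{lem}[Expansion of the mortality rate]\label{lem:exp}
Locally uniformly in $x$,
\[
\omega^{-1}m_s(x)\to s+\frac{|y|^2}{2s},\qquad\omega^{-3}m_s^o(x)\to x_1\Big(1-\frac{|y|^2}{2s^2}\Big).
\]
Both left-hand sides are bounded in absolute value by $C(1+|x|)^3$.
\end{lem}

\begin{proof}
By \eqref{mM}, $|m-M|(\zeta+x)\leq C\omega^4(1+|x|^2)$, so we may replace $m$ by $M$. For $|x|>\omega^{-2}/4$, we have $M(\zeta+x)\leq C\omega^{-1}|x|\leq C\omega^3|x|^3$. For $|x|\leq\omega^{-2}/4$, the point $z=\zeta+x$ satisfies $\omega^{-2}/4\leq z_1\leq|z|\leq C\omega^{-2}$, and
\[
M(z)=\frac{|y|^2}{\omega(|z|+z_1)}+\omega^3|z|,\qquad\partial_1M(z)=-\frac{|y|^2}{\omega|z|(|z|+z_1)}+\omega^3\frac{z_1}{|z|}.
\]
The bounds follow. So do the limits, since $\omega^2z_1$ and $\omega^2|z|$ tend to $s$ locally uniformly in $x$.
\end{proof}

For small $\omega$ we have $\lambda+m_s\geq\frac12$. The function $u$ in \eqref{Pf} satisfies
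\[
u=-\frac{\omega l+m_s}{\lambda+m_s},\qquad u^o(x)=-\frac{m_s^o(x)}{(\lambda+m_s(x))(\lambda+m_s(\check x))}.
\]
By Lemma \ref{lem:exp} and dominated convergence, we have in $\cU$
\begin{equation}\label{ulim}
-\omega^{-1}u\to l+s+\frac{|y|^2}{2s},\qquad-\omega^{-3}u^o\to x_1\Big(1-\frac{|y|^2}{2s^2}\Big).
\end{equation}
Let $g=g_{u,0}$. Since $u$ is even in $y$, so is $g$, by Proposition \ref{prop:red}(i). Hence $\int y\,ug=0$, and only two of the equations \eqref{reduced} remain.

The Lipschitz continuity in Proposition \ref{prop:red}, together with \eqref{gain}, gives $|g-N|\leq C\omega e^{-2|x|}$. We now apply it to $u$ and to its reflection $x\mapsto u(\check x)$. By Proposition \ref{prop:red}(i), this gives the much smaller bound
\[
|g^o|\leq C[u^o]e^{-2|x|}\leq C\omega^3e^{-2|x|}.
\]
Consequently,
\[
\int x_1ug=\int x_1u^og^e+\int x_1u^eg^o=\int x_1u^oN+O(\omega^4).
\]
With \eqref{ulim}, we conclude that
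\[
-\omega^{-1}\int ug\to l+s+\frac{d-1}{2s},\qquad-\omega^{-3}\int x_1ug\to1-\frac{d-1}{2s^2}.
\]
The first limit is negative for $l=-3d$ and positive for $l=0$. The second is negative for $s=\frac12$ and positive for $s=d$. The two left-hand sides are continuous on $\mathcal R$, and for small $\omega$ they have the same signs as their limits on these sides. By the Poincar\'e--Miranda theorem, they have a common zero in $\mathcal R$.

Proposition \ref{prop:red}(ii) and (iii), with $\eta=\frac12$, now provide a solution of \eqref{PF} with mean $\zeta$. We fix first $\omega$ and then $\kappa$ small enough for both constructions. Since $|\zeta|\geq\omega^{-2}/2>\log2$, the two solutions are different. This proves Theorem \ref{thm:counter}.\qed

\begin{thebibliography}{99}

\bibitem{BEV} N.~H. Barton, A.~M. Etheridge and A. V\'eber, \emph{The infinitesimal model: definition, derivation, and implications}, Theor. Popul. Biol. 118 (2017).

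\bibitem{Bobylev} A.~V. Bobylev, \emph{Moment inequalities for the Boltzmann equation and applications to spatially homogeneous problems}, J. Stat. Phys. 88 (1997).

\bibitem{BCGL} T. Bourgeron, V. Calvez, J. Garnier and T. Lepoutre, \emph{Existence of recombination-selection equilibria for sexual populations}, arXiv:1703.09078.

\bibitem{CGP} V. Calvez, J. Garnier and F. Patout, \emph{Asymptotic analysis of a quantitative genetics model with nonlinear integral operator}, J. \'Ec. polytech. Math. 6 (2019); arXiv:1811.01779.

\bibitem{CLP} V. Calvez, T. Lepoutre and D. Poyato, \emph{Ergodicity of the Fisher infinitesimal model with quadratic selection}, arXiv:2107.00383.

\bibitem{CPS} V. Calvez, D. Poyato and F. Santambrogio, \emph{Uniform contractivity of the Fisher infinitesimal model with strongly convex selection}, Anal. PDE 18 (2025), 1835--1874.

\bibitem{Fisher} R.~A. Fisher, \emph{The correlation between relatives on the supposition of Mendelian inheritance}, Trans. Roy. Soc. Edinburgh 52 (1918).

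\bibitem{FT} A. Frouvelle and C. Taing, \emph{On the Fisher infinitesimal model without variability}, arXiv:2307.12735.

\bibitem{GHM} J. Guerand, M. Hillairet and S. Mirrahimi, \emph{A moment-based approach for the analysis of the infinitesimal model in the regime of small variance}, arXiv:2309.09567.

\bibitem{HM} M. Hillairet and S. Mirrahimi, \emph{Analysis of the steady solutions of the Fisher's infinitesimal model; a Hilbertian approach}, arXiv:2603.01983 (2026).

\bibitem{KN} S. Karlin and A. Novikoff, \emph{Generalized convex inequalities}, Pacific J. Math. 13 (1963).

\bibitem{KMP} K.~A. Khudiakova, J. Maas and F. Pedrotti, \emph{$L^\infty$-optimal transport of anisotropic log-concave measures and exponential convergence in Fisher's infinitesimal model}, arXiv:2402.04151.

\bibitem{Kingman} J.~F.~C. Kingman, \emph{A simple model for the balance between selection and mutation}, J. Appl. Probab. 15 (1978).

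\bibitem{Patout} F. Patout, \emph{The Cauchy problem for the infinitesimal model in the regime of small variance}, Anal. PDE 16 (2023).

\bibitem{Raoul} G. Raoul, \emph{Exponential convergence to a steady-state for a population genetics model with sexual reproduction and selection}, arXiv:2104.06089.

\end{thebibliography}

\end{document}
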